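\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathcal G}
\newcommand{\ov}{\overline}

\title{Transversal Hamilton cycles of every orientation\\
in collections of digraphs and oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ digraphs on the same $n$ vertices. A Hamilton cycle is \emph{transversal} if it takes one edge from each of them. For large $n$ we determine the minimum semi-degree that forces such a cycle with any given orientation: it is $\lceil n/2\rceil$, except for the anti-directed cycle, which needs $n/2+1$. For collections of oriented graphs, the exact threshold is $\lceil(3n-3)/8\rceil$ for the directed cycle and $\lceil(3n-1)/8\rceil$ for containing every orientation. This settles the three problems raised by Cheng, Li, Sun and Wang. In particular, the Keevash--K\"uhn--Osthus bound $\lceil(3n-4)/8\rceil$ carries over to collections if and only if $n\not\equiv4\pmod 8$. We also prove that dense robust outexpanders contain a transversal Hamilton cycle in which both the direction and the color of every edge are prescribed.
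\end{abstract}

\section{Introduction}
Many extremal theorems remain true when the host structure is replaced by a collection of hosts, each of which must supply one piece of the object sought. For graphs, this point of view was made explicit by Joos and Kim \cite{JK}.

\begin{definition}
Let $\G=\{G_1,\dots,G_m\}$ be a collection of graphs or digraphs on a vertex set $V$. We call the indices \emph{colors}. A copy of $H$ in $V$ is \emph{rainbow} if its edges are given distinct colors so that an edge of color $c$ belongs to $G_c$. It is \emph{transversal} if, moreover, all $m$ colors are used.
\end{definition}

The basic problem is to decide which conditions that force $H$ in one graph also force a transversal copy when they are imposed on every $G_c$. Dirac's condition does \cite{JK}, while Mantel's does not \cite{ADGMS}. See \cite{survey} for a survey. For Hamilton cycles in a single digraph or oriented graph, the exact conditions on the minimum semi-degree $\delta^0$ are as follows.

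\begin{theorem}[\cite{GH,DKMOT,DM}]\label{old1}
For large $n$, every $n$-vertex digraph with $\delta^0\ge n/2$ contains every orientation of a Hamilton cycle, except possibly the anti-directed one. If $n$ is even and $\delta^0\ge n/2+1$, it contains that one too.
\end{theorem}

\begin{theorem}[\cite{KKO,WWZ}]\label{old2}
For large $n$, an $n$-vertex oriented graph contains a directed Hamilton cycle if $\delta^0\ge(3n-4)/8$, and every orientation of a Hamilton cycle if $\delta^0\ge(3n-1)/8$.
\end{theorem}

All these bounds are sharp. In Theorem~\ref{old1}, the directed case is due to Ghouila-Houri, the anti-directed case to DeBiasio and Molla, and the rest to DeBiasio, K\"uhn, Molla, Osthus and Taylor. The two parts of Theorem~\ref{old2} are due to Keevash, K\"uhn and Osthus and to Wang, Wang and Zhang.

Answering a question of Chakraborti, Kim, Lee and Seo \cite{CKLS}, Cheng, Li, Sun and Wang \cite{CLSW} proved the transversal version of Ghouila-Houri's theorem for large $n$. They asked for transversal versions of the theorems in \cite{DM}, \cite{DKMOT} and \cite{KKO}, and pointed out that their absorbers do not exist at the degrees relevant to oriented graphs.

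\subsection{Main results}
We solve all three problems. Write $\delta^0(\G)=\min_c\delta^0(G_c)$.

\begin{theorem}\label{main1}
Let $n$ be sufficiently large, and let $\G$ be a collection of $n$ digraphs on the same $n$ vertices with $\delta^0(\G)\ge n/2$. Then $\G$ contains a transversal copy of every orientation of the $n$-cycle, except possibly the anti-directed one. If $\delta^0(\G)>n/2$, there is no exception.
\end{theorem}

\begin{theorem}\label{main2}
Let $n$ be sufficiently large, and let $\G$ be a collection of $n$ oriented graphs on the same $n$ vertices.
\begin{enumerate}
\item[\rm(i)] If $\delta^0(\G)\ge(3n-3)/8$, then $\G$ contains a transversal directed Hamilton cycle.
\item[\rm(ii)] If $\delta^0(\G)\ge(3n-1)/8$, then $\G$ contains a transversal copy of every orientation of the $n$-cycle.
\end{enumerate}
\end{theorem}

The directed case of Theorem~\ref{main1} is the theorem of \cite{CLSW}. Every bound above is sharp for every large $n$. This follows by taking identical copies of the extremal examples for Theorems~\ref{old1} and~\ref{old2}, except in Theorem~\ref{main2}(i) with $n\equiv4\pmod8$. There the transversal threshold is larger than the uncolored one, because of a parity obstruction.

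\begin{proposition}\label{example}
If $n\equiv4\pmod8$, there are $n$ oriented graphs on $n$ vertices, each with minimum semi-degree $(3n-4)/8$, that have no transversal directed Hamilton cycle.
\end{proposition}
\begin{proof}
Take disjoint sets $A,B,C,D$ of odd size $m=n/4$. Following H\"aggkvist \cite{Hag} (see also \cite{KKO}), let $G$ consist of all edges $A\to B\to C\to D\to A$, regular tournaments on $A$ and on $C$, and a bipartite tournament between $B$ and $D$ with all semi-degrees at least $(m-1)/2$. Then $\delta^0(G)=(3m-1)/2=(3n-4)/8$. Let $G_1=\dots=G_{n-1}=G$, and obtain $G_n$ from $G$ by exchanging $A$ with $B$ and $C$ with $D$.

Let $s$ and $t$ be the indicator functions of $A\cup D$ and $A\cup B$. Then $s(x)-t(y)$ is $0$ for every edge $xy$ of $G$, and $\pm1$ for every edge of $G_n$. But its sum over the edges of any directed Hamilton cycle is $|D|-|B|=0$.
\end{proof}

Our third theorem replaces the degree condition by expansion. An $n$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbors in $S$.

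\begin{theorem}\label{main3}
Let $0<1/n\ll\nu\le\tau\le\alpha/3$. Let $G_1,\dots,G_n$ be robust $(\nu,\tau)$-outexpanders on the same $n$ vertices, each with $\delta^0\ge\alpha n$. Then every orientation of the $n$-cycle has a copy whose $i$th edge lies in $G_i$ for every $i\in[n]$.
\end{theorem}

For identical digraphs this is the theorem of K\"uhn, Osthus and Treglown \cite{KOT}, as extended to all orientations by Taylor \cite{Tay}; see also the recent proof by DeBiasio \cite{DeB}. Theorem~\ref{main3} also contains the theorem of Bowtell, Morris, Pehova and Staden \cite{BMPS} that graphs of minimum degree $(1/2+o(1))n$ contain every color pattern of a Hamilton cycle.

\subsection{Notation and Organization}
{\bf Notation.} Digraphs have no loops or parallel edges, and oriented graphs have in addition no $2$-cycles. The edge $xy$ has tail $x$ and head $y$. We write $e(X,Y)$ for the number of edges from $X$ to $Y$, $d^\pm(v,X)$ for the out- and in-degree of $v$ in $X$, and $\ov X=V\setminus X$. A subscript $c$ refers to $G_c$. A \emph{colored edge} is an edge together with a color that contains it. Constants in a hierarchy are chosen from right to left, and inessential roundings are omitted.

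Throughout, $O$ is an orientation of the cycle on $\mathbb Z_n$. Its vertices are called \emph{positions}. A position is a \emph{switch} if it is a source or a sink, and a \emph{through position} otherwise. Sources and sinks alternate around $O$. Let $\sigma$ be the number of switches and $\theta=n-\sigma$. An interval of positions, or $O$ itself, is \emph{directed} if it has no switch and \emph{anti-directed} if it has no through position.

\medskip\noindent{\bf Organization.} Section~2 collects tools. Section~3 proves an embedding lemma, which gives Theorem~\ref{main3}. Theorems~\ref{main1} and~\ref{main2} are proved together: Section~4 treats the stable case and Sections~5--7 the extremal case.

\subsection{Discussion of the strategy}
Below semi-degree $n/2$ a vertex cannot always be inserted between two neighbors on a path. In a single expander, Lo and Patel \cite{LP} absorb along alternating paths instead. That reorders the cycle, and so destroys any prescribed pattern. We use alternating paths to exchange pieces among several short intervals of $O$. By convexity, all edges involved can be taken to lie in the appropriate colors of all these intervals at once, so the pattern survives. The surrounding framework is the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, in the form used by Lo and Markstr\"om \cite{LM}.

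Several other ideas come from earlier work. Attaching colors to tails goes back to the auxiliary digraph of \cite{JK}, and covering by random paths with uniform marginals appears in \cite{BMPS}. The four-class partition, the moving of vertices between classes and the use of a few irregular edges follow \cite{KKO,DKMOT,WWZ}. Winding paths randomly around a cycle is taken from \cite{Kelly,WWZ}. We use neither Theorems~\ref{old1} and~\ref{old2} nor the regularity lemma.

\subsection{Sketch of the proofs of Theorems~\ref{main1} and~\ref{main2}}
{\bf Stable case.} We distribute the colors among the vertices at random, and require each vertex to use its own colors on its out-edges. If the resulting bipartite graphs expand, the embedding lemma applies. If this fails both for $\G$ and for its reverse, then almost all colors are extremal with respect to the same two sets $S$ and $T$.

\medskip\noindent{\bf Extremal case.} The sets $S,T$ divide $V$ into four classes, and the colors into two types, as in Proposition~\ref{example}. We label the positions of $O$ by classes and embed $o(n)$ positions so as to use all exceptional vertices and colors. The local lemma does the rest. The exact degree conditions supply the few edges needed to make the numbers of labels exactly right.

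\section{Preliminaries}
\subsection{Expanding pairs}
We regard $H\subseteq X\times Y$ as a bipartite graph, even if $X=Y$.

\begin{definition}
The graph $H$ is \emph{$(\alpha,\nu)$-expanding} if every vertex is adjacent to at least an $\alpha$-proportion of the other side, and $e(X',Y')\ge\nu|X||Y|$ whenever $X'\subseteq X$ and $Y'\subseteq Y$ have relative sizes $x,y\ge\alpha/2$ with $x+y\ge1-\nu$.
\end{definition}

The definition is symmetric in $X$ and $Y$. It is preserved when $\nu$ decreases, so we assume $\nu\le\alpha/4$. Put $\ell=\lceil1/\nu\rceil+2$.

\begin{lemma}\label{connect}
Let $k\ge\ell$, and let $H_i\subseteq X_{i-1}\times X_i$ be $(\alpha,\nu)$-expanding for $i\in[k]$. Then any $x\in X_0$ and $y\in X_k$ are joined by at least $\nu^{k-1}|X_1|\cdots|X_{k-1}|$ walks with $i$th edge in $H_i$. Of $H_1$ and $H_k$ we need only the degree conditions at $x$ and $y$.
\end{lemma}
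\begin{proof}
Let $R_1=N(x)$, and let $R_{i+1}$ consist of the vertices of $X_{i+1}$ with at least $\nu|X_i|$ neighbors in $R_i$. Put $r_i=|R_i|/|X_i|$. Expansion, applied to $R_i$ and $X_{i+1}\setminus R_{i+1}$, gives $r_{i+1}\ge\min\{1-\alpha/2,r_i+\nu\}$. So $r_{k-1}\ge1-\alpha/2$, and $y$ has at least $\nu|X_{k-1}|$ neighbors in $R_{k-1}$. Now choose the walk backwards from $y$.
\end{proof}

\begin{lemma}\label{fractional}
Let $\eta\ll\nu$, let $H\subseteq X\times Y$ be $(\alpha,\nu)$-expanding, and obtain $X_0,Y_0$ by deleting at most an $\eta$-proportion of $X,Y$. There is a probability distribution on the edges of $H[X_0,Y_0]$ with uniform marginals in which each edge has probability at most $1/(\nu|X_0||Y_0|)$.
\end{lemma}
\begin{proof}
By the max-flow min-cut theorem, we need $e(X',Y')\ge\nu(x+y-1)|X_0||Y_0|$ whenever $X'\subseteq X_0$ and $Y'\subseteq Y_0$ have relative sizes with $x+y>1$. For $x,y\ge2\alpha/3$ this follows from expansion. If, say, $x<2\alpha/3$, then each vertex of $X'$ has at least $(\alpha/3-\eta)|Y|\ge\nu|Y_0|$ neighbors in $Y'$, which is enough.
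\end{proof}

\subsection{Probabilistic tools}
We use the inequalities of Chernoff and Hoeffding, and the following case of the bounded differences inequality \cite{McD}. Let $f$ depend on two independent uniformly random bijections between sets of size at most $n$. If a transposition changes $f$ by $O(1)$, then $|f-\mathbb Ef|\le n^{2/3}$ except with probability $\exp(-\Omega(n^{1/3}))$.

\begin{lemma}[Kahn \cite{Kahn}]\label{nibble}
Let $\zeta\ll\epsilon,1/k$. Give nonnegative weights to the edges of a $k$-uniform hypergraph so that the edges containing any vertex have weight at most $1$ in total, and those containing any two vertices have weight at most $\zeta$. Then there is a matching whose size is at least $1-\epsilon$ times the total weight.
\end{lemma}

The next statement is a special case of the lopsided local lemma for permutations \cite{ES,LS}; take $\mu=2P$ in \cite[Theorem 1.1]{HS}.

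\begin{lemma}\label{lll}
Consider independent uniformly random bijections, and a family of events each of which prescribes at most three values of them. Suppose that, for each element of a domain or range, the events involving it have total probability at most $1/100$. Then with positive probability none of the events occurs.
\end{lemma}

\section{Absorbing}
We prove a partite form of Theorem~\ref{main3} in which some positions are embedded in advance.

\begin{lemma}\label{embed}
Let $1/n\ll\epsilon\ll\nu,\alpha,\rho$. Let $V_0,V_1,\dots,V_r$ partition an $n$-set $V$, with $|V_0|\le\epsilon n$ and $|V_j|\ge\rho n$ for $j\ge1$. Let $(X_i)_{i\in\mathbb Z_n}$ be a sequence in which each $V_j$ with $j\ge1$ occurs $|V_j|$ times and each singleton of $V_0$ occurs once. Call $i$ \emph{fixed} if $X_i$ is a singleton and \emph{free} otherwise, and suppose that each maximal interval of free positions has length at least $1/\epsilon$.

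Let $H_i\subseteq X_i\times X_{i+1}$ be $(\alpha,\nu)$-expanding if $i$ and $i+1$ are free, and have density at least $\alpha$ otherwise. Then $V$ has an enumeration $(v_i)_{i\in\mathbb Z_n}$ with $(v_i,v_{i+1})\in H_i$ for all $i$.
\end{lemma}
\begin{proof}
Choose $\epsilon\ll1/K\ll\gamma\ll\beta\ll\beta'\ll\eta\ll\nu,\alpha,\rho$. We call $X_i$ the \emph{class} of $i$. A walk along an interval always uses the graphs $H_i$ belonging to that interval.

\medskip{\bf Step 1. Exchange one vertex for another.}
For each $j\in[r]$ choose an interval $I_j$ of $\eta n$ positions, at least $\rho\eta n$ of which have class $V_j$. A \emph{window} is an interval of $2\ell+3$ positions inside some $I_j$, at distance more than $\ell$ from all fixed positions. For each $j$, at least $\rho\eta n/2$ windows have a center of class $V_j$. A \emph{frame} is a window with a vertex of the correct class chosen for each of its two ends. A \emph{filling} is a walk along the window between these vertices. We regard filled frames as elements of $\Lambda=\mathbb Z_n\times V^{2\ell+3}$.

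Fix $u,v\in V_j$ and a frame whose center $i$ has class $V_j$. Choose walks
\[
u=u_0,a_1,u_1,\dots,a_\ell,u_\ell=v\ \text{ in }H_{i-1},\qquad
u=w_0,b_1,w_1,\dots,b_\ell,w_\ell=v\ \text{ in }H_i,
\]
where the $a_h$ are placed at $i-1$, the $u_h,w_h$ at $i$, and the $b_h$ at $i+1$. Choose walks along the window from the left end to each of $a_1,\dots,a_\ell,w_1,\dots,w_{\ell-1}$, and from each of $u_1,\dots,u_{\ell-1},b_1,\dots,b_\ell$ to the right end. Let $Z\in V^z$ list all the vertices chosen, other than $u$, $v$ and the two ends; here $z=(2\ell-1)(2\ell+1)-1$. Repetitions are allowed for now.

The edges $a_hu_{h-1}$ and $w_{h-1}b_h$, $h\in[\ell]$, join these walks into $2\ell-1$ fillings whose interiors partition $Z+u$. The edges $a_hu_h$ and $w_hb_h$ join them into $2\ell-1$ fillings whose interiors partition $Z+v$.

By Lemma~\ref{connect}, for each frame at least a $(\nu\rho)^z$-proportion of all $Z\in V^z$ arise in this way. By convexity, a random $Z$ works for each of $2\ell-1$ independent random frames with center of class $V_j$ with probability at least $(\nu\rho)^{z(2\ell-1)}$. In that event we may give one filling to each frame. We obtain a \emph{$(u,v)$-exchanger}: a sequence of $2\ell-1$ filled frames, with $u$ at the center of the first, which can be refilled using the same vertices but with $v$ instead of $u$. Thus there are at least $\beta'|\Lambda|^{2\ell-1}/n$ such exchangers.

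\medskip{\bf Step 2. Build the absorbers.}
A \emph{request} consists of an interval of $k$ free positions with $\ell\le k\le2\ell$, vertices $v_1,\dots,v_k$ of the corresponding classes, and vertices $x,y$ of the classes of the two neighboring positions. An \emph{absorber} for it is a sequence of $(u_h,v_h)$-exchangers, $h\in[k]$, such that $xu_1\dots u_ky$ is a walk along the interval. If an absorber has been embedded and the $v_h$ are unused, we can refill its frames and then put $u_1,\dots,u_k$ on the interval. By Step~1 and Lemma~\ref{connect}, each request has at least $\beta|\Lambda|^{k(2\ell-1)}$ absorbers.

Choose $\gamma n$ independent uniformly random sequences from $\Lambda^{4\ell^2}$. There are polynomially many requests, so with high probability each has at least $\beta\gamma n/2$ sequences that begin with an absorber for it. Discard every sequence involved in a repeated vertex or in two centers at distance at most $10\ell$, whether within one sequence or between two. The expected number discarded is $O_\ell(\gamma^2n)$. So we may assume that at least $\beta\gamma n/4$ sequences survive for each request. Embed all filled frames in the surviving sequences.

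Call a maximal interval of unembedded positions a \emph{gap}. All gaps have length at least $\ell$. By embedding arbitrary unused vertices of the correct classes, any such gap can be split into gaps with lengths in $[\ell,2\ell]$. We split each gap that lies inside some $I_j$ in this way, and fill it greedily by Lemma~\ref{connect}. This is possible since at most $r\eta n$ free positions are used in all. At most $\epsilon n+r$ gaps remain.

\medskip{\bf Step 3. Cover almost everything.}
Pack the gaps with \emph{blocks} of $K$ consecutive positions, leaving at least $\ell$ positions before and after each block. All but $2\ell n/K$ unembedded positions lie in blocks. Apply Lemma~\ref{fractional} to the unused vertices. For each block, the resulting distributions define a Markov chain of walks along it, in which each position is uniform on the unused part of its class and all transition probabilities are $O(1/n)$.

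Form a $(K+1)$-uniform hypergraph on the blocks and the unused vertices. Its edges consist of a block and a walk along it without repeated vertices, weighted by the probability of the walk. Each block has weight $1-o(1)$. Each unused vertex has weight at most $1$, since a class has equally many unused vertices and unembedded positions. Each pair has weight $O(1/n)$. By Lemma~\ref{nibble} we can embed all but $\epsilon n/K$ blocks disjointly.

\medskip{\bf Step 4. Absorb.}
At most $3\ell n/K$ positions remain, in gaps of length at least $\ell$. Split the gaps as in Step~2, and assign the unused vertices to the remaining positions arbitrarily, respecting classes. This gives fewer than $\beta\gamma n/4$ requests. Serve each by its own absorber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
We check that $E(G_i)\subseteq V\times V$ is $(\alpha,\nu^2/2)$-expanding. Let $X',Y'$ be as in the definition. If $|X'|<(1-\tau)n$, then at least $\nu n/2$ vertices of $Y'$ have at least $\nu n$ in-neighbors in $X'$. Otherwise each vertex of $Y'$ has at least $\alpha n/2$. In both cases $e(X',Y')\ge\nu^2n^2/2$. Apply Lemma~\ref{embed} with $V_1=V$, taking $H_i$ to be $E(G_i)$ or its transpose according to the direction of the $i$th edge.
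\end{proof}

\section{Stable case}
Suppose that Theorem~\ref{main1} or~\ref{main2} fails. Then there is a sequence of pairs $(\G,O)$ with $n\to\infty$ such that $\G$ has no transversal copy of $O$, and $\delta=\delta^0(\G)$ satisfies one of the following throughout.
\begin{enumerate}
\item[\bf(Di)] $\delta\ge n/2$, and $\delta>n/2$ if $O$ is anti-directed.
\item[\bf(Or)] All $G_c$ are oriented, $8\delta\ge3n-3$, and $8\delta\ge3n-1$ unless $O$ is directed.
\end{enumerate}
Asymptotic notation refers to this sequence and is uniform over vertices and colors. We pass to subsequences freely, so that each of the finitely many sizes that we consider is either $o(n)$ or $\Omega(n)$. ``Almost all'' vertices or colors means all but $o(n)$. Two sets $S,T\subseteq V$ define four \emph{classes}
\[
A=S\cap T,\qquad B=T\setminus S,\qquad C=\ov S\cap\ov T,\qquad D=S\setminus T.
\]
We first describe a single extremal color; compare \cite{KKO,DKMOT,WWZ}.

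\begin{lemma}\label{single}
Let $G\in\G$ and let $|S|,|\ov T|\ge n/7$, $|S|\ge|T|-o(n)$ and $e(S,\ov T)=o(n^2)$. Then $|S|,|T|=n/2+o(n)$, and the following hold.
\begin{enumerate}
\item[\rm(i)] In {\rm(Di)}, $G$ misses $o(n^2)$ edges from $S$ to $T$ and from $\ov S$ to $\ov T$.
\item[\rm(ii)] In {\rm(Or)}, all classes have size $n/4+o(n)$, and $G$ misses $o(n^2)$ of the edges $A\to B\to C\to D\to A$. Almost all vertices of $G[A]$ and of $G[C]$ have both semi-degrees $n/8+o(n)$, and $e(B,D),e(D,B)=n^2/32+o(n^2)$.
\item[\rm(iii)] If $|X|,|Y|=n/2+o(n)$ and $e(X,Y)=o(n^2)$, then $X$ differs from $S$ or from $\ov S$ in $o(n)$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Almost all vertices of $S$ have $o(n)$ out-neighbors in $\ov T$, and almost all vertices of $\ov T$ have $o(n)$ in-neighbors in $S$. Hence $|T|,|\ov S|\ge\delta-o(n)$. In (Di) this gives the sizes and (i).

In (Or), let $a,b,c,d$ be the limiting proportions of the classes, so $d\ge b$. Averaging out-degrees over $A$, in-degrees over $C$ and total degrees over $D$ gives
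\[
a+2b\ge3/4,\qquad c+2b\ge3/4,\qquad a+b+c\ge3/4.
\]
These hold also if the class averaged over has proportion $0$, because $a+b,b+c\ge3/8$. The first two plus twice the third give $3-3(d-b)\ge3$. So equality holds throughout, and $a=b=c=d=1/4$. Equality in the first gives the assertions on $G[A]$ and $A\to B$, and equality in the second gives those on $G[C]$ and $B\to C$. By the third, almost every vertex of $D$ is joined to almost all of $A\cup B\cup C$. As $e(A,D)+e(D,C)=o(n^2)$, the rest of (ii) follows.

For (iii), note that in both settings almost all vertices of $S$ have at least $3n/8-o(n)$ out-neighbors in $T$, and almost all vertices of $T$ have at least $n/4-o(n)$ in-neighbors in $S$. So if $X\cap S$ and $Y\cap T$ both have size $\Omega(n)$, their sizes sum to at most $3n/8+o(n)$. Symmetrically, the same holds for $X\cap\ov S$ and $Y\cap\ov T$. All four sizes sum to $n+o(n)$, so in each pair one is $o(n)$ and the other is $n/2+o(n)$.
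\end{proof}

\begin{lemma}\label{stable}
There are sets $S,T$ of size $n/2+o(n)$ such that almost every color $c$ satisfies $e_c(S,\ov T)=o(n^2)$ or $e_c(\ov S,\ov T)=o(n^2)$.
\end{lemma}
\begin{proof}
There are three \emph{kinds} of position: source, sink and through. Choose a set $U$ of $o(n)$ positions that contains all positions of each kind occurring $o(n)$ times, and such that the maximal intervals outside $U$ have lengths tending to infinity. Greedily embed $O[U]$ as a rainbow subgraph, and reserve a new color for each edge from $U$ to its complement.

Match the remaining vertices to the positions outside $U$, and the remaining colors to the edges with tail outside $U$, by independent uniformly random bijections. Give each vertex the kind of its position and the colors of the edges leaving that position. Thus a source has a left and a right color, and a through vertex has one color. Now forget the positions.

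The kinds define the classes for Lemma~\ref{embed}, and $U$ is the set of fixed positions. On an edge of $O$ with tail outside $U$, allow those pairs $xy$ of the correct classes for which $xy\in G_{c(x)}$, where $c(x)$ is the appropriate color of $x$. The other edges already have colors. Any enumeration given by Lemma~\ref{embed} is then a transversal copy of $O$.

Call each of the at most three sets $\{(x,c(x))\}\subseteq V\times[n]$ arising here a \emph{sample}. A given subset of $V\times[n]$ has the same density in each sample as in $V\times[n]$, up to $o(1)$, except with probability $\exp(-\Omega(n^{1/3}))$. The same holds for a subset of $V$ and the classes. Fix an outcome in which this is true for all sets $N_c^+(x)$, all sets $\{(x,c):xy\in G_c\}$, and the following $n^{O(\log n)}$ sets (a device from property testing \cite{GGR}). For every sequence of $h\le\log n$ pairs $(x_i,c_i)$, take
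\[
Y^*=V\setminus\bigcup_{i\le h}N^+_{c_i}(x_i),\qquad
X^*=\{(x,c):d^+_c(x,Y^*)\le n/\sqrt h\}.
\]

The degree and density conditions of Lemma~\ref{embed} hold with $\alpha=1/3$. As there is no transversal copy of $O$, expansion fails for every fixed $\nu$ once $n$ is large. So there are a subset $X'$ of a sample and a subset $Y'$ of a class, with relative sizes at least $1/6$ and summing to at least $1-o(1)$, between which the density of allowed pairs is $\nu_n=o(1)$.

Let $h\to\infty$ with $h\le\log n$ and $h\nu_n\to0$. Define $X^*,Y^*$ from $h$ independent random elements of $X'$. Then $\mathbb E|Y'\setminus Y^*|=o(n)$. If $p_y$ is the proportion of $(x,c)\in X'$ with $xy\in G_c$, the average of $d_c^+(x,Y^*)$ over $X'$ has expectation $\sum_yp_y(1-p_y)^h\le n/h$. Hence, for some choice, all but $o(n)$ elements of $X'$ lie in $X^*$ and all but $o(n)$ elements of $Y'$ lie in $Y^*$. With $X_c=\{x:(x,c)\in X^*\}$, our choice of outcome gives
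\[
|Y^*|\ge n/7,\qquad \frac1n\sum_c|X_c|+|Y^*|\ge n-o(n),\qquad e_c(X_c,Y^*)=o(n^2)\ \text{ for all }c.
\]
Also $|Y^*|\le5n/8+o(n)$, since $X^*\ne\emptyset$. Put $T=\ov{Y^*}$ and apply Lemma~\ref{single} to a largest $X_c$. It follows that $|T|=n/2+o(n)$ and that $|X_c|=n/2+o(n)$ for almost all $c$.

The same argument with all edges of $\G$ and $O$ reversed gives a set $S$ and, for almost all $c$, a set $Y_c$, all of size $n/2+o(n)$, with $e_c(S,Y_c)=o(n^2)$. By Lemma~\ref{single}(iii), almost every $X_c$ differs from $S$ or from $\ov S$ in $o(n)$ vertices.
\end{proof}

\section{Extremal case}
Take $S,T$ from Lemma~\ref{stable}, with indicator functions $s,t$. Then $|A|=|C|+o(n)$ and $|B|=|D|+o(n)$. A class is \emph{large} if its size is $\Omega(n)$. There are two or four large classes, and in (Or) there are four. Put
\[
\Delta=|S|-|T|=|D|-|B|=o(n).
\]
The \emph{charge} of an ordered pair $xy$ of vertices or classes is $s(x)-t(y)$, and its \emph{type} is the absolute value of its charge. So the pairs of type $0$ are $AA,AB,DA,DB,BC,BD,CC,CD$. In (Di), all ordered pairs of large classes are called \emph{full}. In (Or), the full pairs are $AB,BC,CD,DA$, of type $0$, and their reverses, of type $1$.

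\medskip\noindent{\bf Colors.}
The colors in Lemma~\ref{stable} are \emph{typical}: of type $0$ in the first alternative, and of type $1$ in the second. Replacing $S$ by $\ov S$ if necessary, assume that at least half have type $0$. We call these the \emph{main} colors. If only $o(n)$ typical colors have type $1$, we no longer count them as typical. By Lemma~\ref{single}, a typical color misses $o(n^2)$ edges in the full pairs of its type, and has $\Omega(n^2)$ edges in every pair of large classes of its type.

Now consider an atypical color and the four products of $S$ or $\ov S$ with $T$ or $\ov T$. Two products with a common factor contain at least $3n^2/16-o(n^2)$ edges together. So if one has fewer than $n^2/11$ edges, both products of the other type have at least $n^2/11$. Give the color a type for which both products have at least $n^2/11$ edges.

Let $q$ be the total number of colors of type $1$. A colored edge is \emph{regular} if the edge and the color have the same type, and \emph{irregular} otherwise.

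\medskip\noindent{\bf Vertices.}
By averaging, we can declare almost all vertices \emph{good} so that the following hold. A good vertex lies in a large class and, summed over the typical colors, misses $o(n^2)$ edges in full pairs of the color's type. A good vertex of $A$ or $C$ has $\Omega(n^2)$ colored out-edges and in-edges of main colors inside its class. All other vertices are \emph{bad}.

Let $\kappa=10^{-7}$. A value $i\in\{0,1\}$ is \emph{permitted} for $s(v)$ if $v$ is the tail of at least $\kappa n^2$ colored edges of main colors whose head $y$ has $t(y)=i$. Permitted values for $t(v)$ are defined symmetrically. These notions refer once and for all to the present $s,t$. Some value is always permitted, and at good vertices the present values are. Reset $s,t$ at bad vertices to permitted values.

Later we may change $o(n)$ more values to permitted ones, declaring the vertices concerned bad. We may also \emph{complement} both $S$ and $T$, which exchanges $A$ with $C$ and $B$ with $D$, and negates $\Delta$ and all charges. These operations preserve the properties above. As long as $o(n)$ vertices and colors are in use, we have the following.
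\begin{enumerate}
\item[\bf(E)] Every vertex has a regular out-edge and a regular in-edge, of unused main colors, whose other ends are unused good vertices. For a good vertex we may prescribe the class of the other end, provided that the resulting pair is full of type $0$, or is $AA$ or $CC$.
\end{enumerate}

\noindent{\bf Labelings.}
A \emph{labeling} assigns a class to each position, and hence a charge and a type to each edge of $O$. It is \emph{exact} if each class $X$ is used $|X|$ times. For a position $p$, put $r(p)=1$ if $p$ is a source labeled $A$ or a sink labeled $C$, put $r(p)=-1$ if it is a source labeled $C$ or a sink labeled $A$, and put $r(p)=0$ otherwise. A through position contributes $s-t$ to the total charge, a source $2s$, and a sink $-2t$. There are equally many sources and sinks, so
\begin{equation}\label{identity}
\text{total charge}=\#\{\text{labels }D\}-\#\{\text{labels }B\}+\sum_pr(p).
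\end{equation}

\begin{lemma}\label{complete}
Suppose that we have an exact labeling, a set $U$ of $o(n)$ positions, and a rainbow embedding of $O[U]$ that respects the labels and uses all bad vertices and atypical colors. Suppose that each edge outside $O[U]$ is labeled by a full pair and has no end embedded at a bad vertex, and that the number of these edges of type $1$ equals the number of unused colors of type $1$. Then $\G$ contains a transversal copy of $O$.
\end{lemma}
\begin{proof}
For each class, match its remaining positions to its unused vertices at random. For each type, match its remaining edges to its unused colors at random. Each of these sets is empty or has size $\Omega(n)$. Forbid the events that an edge receives ends $x,y$ and a color $c$ with $xy\notin G_c$. Such an event has probability $O(n^{-3})$, or $O(n^{-2})$ if the edge has an end in $U$.

The events at one edge of $O$ have total probability $o(1)$, since the colors are typical and any embedded end is good. For a given unused vertex or color, the $o(n)$ edges with an end in $U$ contribute $O(1/n)$ each, and the other edges contribute $n\cdot o(n^2)\cdot O(n^{-3})=o(1)$ in all. So Lemma~\ref{lll} applies.
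\end{proof}

Each application starts from a rainbow set $F$ of $o(n)$ irregular edges, forming disjoint directed paths of length at most two, and from a set of $o(n)$ \emph{selected} colors. Unless we say otherwise, the selected colors are the atypical ones. The \emph{items} are
\begin{itemize}
\item the components of $F$;
\item the bad vertices not on $F$;
\item one regular edge between good vertices in each selected color not on $F$.
\end{itemize}
We choose the items disjoint. For each of the regular edges we may prescribe the value of $s$ at its tail; for a color of type $1$, this means that we may choose its charge to be $1$ or $-1$. To \emph{install} an item is to embed it in $O$, and to extend it by (E) to a good vertex on either side. These positions are labeled by the classes of their images. Different items are always installed at distance at least five.

It remains to provide irregular edges.

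\begin{observation}\label{two}
Let $E_1$ be a set of $\Omega(n)$ edges, and let $E_2$ be a set of edges such that no vertex meets all of them. Then some edge of $E_1$ is disjoint from some edge of $E_2$.
\end{observation}
\begin{proof}
If $E_1$ has three disjoint edges, any edge of $E_2$ will do. Otherwise some vertex has three distinct neighbors in $E_1$, and any edge of $E_2$ avoiding that vertex will do.
\end{proof}

\begin{lemma}\label{irregular}
\begin{enumerate}
\item[\rm(i)] If $\Delta\ge1$, every color has at least $\Delta n/20$ edges of charge $1$.
\item[\rm(ii)] Let $A,C$ be large and, in {\rm(Or)}, let $O$ not be directed. Then each main color has $\Omega(n)$ irregular edges. If moreover {\rm(Di)} holds or $O$ is anti-directed, there are two disjoint irregular edges of different main colors.
\item[\rm(iii)] If $q\ge1$, some color has an irregular edge whose tail lies in a large class.
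\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $e=e_c(S,\ov T)$. In (Di), we have $e\ge|S|(\delta-|T|)$ and $e\ge|\ov T|(\delta-|\ov S|)$, and the two brackets sum to at least $\Delta$. In (Or), the three averages from Lemma~\ref{single} give
\[
2\delta\le|A|-1+2|B|+\frac{2e}{|A|},\qquad
2\delta\le|C|-1+2|B|+\frac{2e}{|C|},\qquad
2\delta\le n-|D|+\frac{2e}{|D|}.
\]
Hence $3n-3\le8\delta\le3n-3\Delta-2+33e/n$, and (i) follows.

(ii) Fix a main color. In (Di), any $u\in A$ and $v\in C$ together have at most $(|T|-1)+(|\ov T|-1)=n-2$ regular out-edges. So they have at least two irregular ones, and a third vertex lies on at most one of these.

In (Or), choose one vertex from each of $A,B,C,D$. Edges between $A$ and $C$, inside $B$ and inside $D$ are irregular. Apart from such edges, the four total degrees sum to at most
\[
(n-1-|C|)+(n-|B|)+(n-1-|A|)+(n-|D|)=3n-2.
\]
So the four vertices have at least $8\delta-3n+2\ge1$ incidences with such edges, and a fifth vertex accounts for at most one incidence. If $O$ is anti-directed, then $n$ is even, $8\delta\ge3n$, and there are at least two incidences. In both settings the chosen vertices were arbitrary, so (ii) follows using Observation~\ref{two}.

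(iii) In (Di), use (ii) if $A,C$ are large. Otherwise make the same count for $u\in B$ and $v\in D$ in a color of type $1$. In (Or), suppose that no edge is irregular. Then a main color has no edges between $A$ and $C$, and a color of type $1$ has none between $B$ and $D$. Thus $2\delta\le n-1-|X|$ for all four classes $X$. Summing gives $8\delta\le3n-4$, a contradiction.
\end{proof}

\begin{lemma}\label{balance}
After $o(n)$ permitted changes, and complementing if necessary, $\Delta\ge0$ and there is a rainbow matching $M$ of $200\Delta$ edges of charge $1$ in main colors.

Moreover, we can choose $F$, and charges $\pm1$ for the colors of type $1$ not on $F$, so that these charges and those of $F$ sum to $\Delta$. If $\Delta\ge1$, any $F\subseteq M$ of a certain size, $\Delta$ or $\Delta+1$, will do. If $\Delta=0$, then $|F|\le1$.
\end{lemma}
\begin{proof}
Make permitted changes that decrease $|\Delta|$ for as long as possible, and complement if $\Delta<0$. If now $\Delta\ge1$, each vertex lies on at most $3\kappa n^2$ colored edges of charge $1$ in main colors. Any $n/3$ main colors have at least $\Delta n^2/60>400\Delta\cdot3\kappa n^2$ such edges, by Lemma~\ref{irregular}(i). So $M$ can be chosen greedily.

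If $q$ is even, take $\Delta$ edges of $M$. If $q$ is odd and $\Delta\ge1$, take $\Delta+1$ edges. If $q$ is odd and $\Delta=0$, take the edge from Lemma~\ref{irregular}(iii); it either has charge $\pm1$ and a color of type $0$, or has charge $0$ and a color of type $1$. In each case the remaining charges can be chosen as required.
\end{proof}

The following two theorems contradict the choice of $(\G,O)$, and so prove Theorems~\ref{main1} and~\ref{main2}.

\begin{theorem}\label{four}
If there are four large classes, then $\G$ contains a transversal copy of $O$.
\end{theorem}

\begin{theorem}\label{twolarge}
If there are two large classes, then $\G$ contains a transversal copy of $O$.
\end{theorem}

\section{Proof of Theorem~\ref{four}}
Define permutations of the classes by $\varphi_0=(B\,D)$ and $\varphi_1=(A\,C)$ in (Di), and by $\varphi_0=(A\,B\,C\,D)$ and $\varphi_1=\varphi_0^{-1}$ in (Or). They preserve class sizes up to $o(n)$. A labeling of an interval is \emph{standard of type $k$} if every edge is labeled $X\varphi_k(X)$ for some $X$. It is determined by its first label, and all its edges are full of type $k$.

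The \emph{state} of an edge $xy$ of type $0$ is the value $s(x)=t(y)$. Two such edges that meet at a switch have the same state. So an anti-directed interval whose edges have type $0$ has a single state.

Given the label of a position, exactly one of the labels $A,C$ on the next position makes the edge between them have type $0$. The resulting pair is full, $AA$ or $CC$. Repeating this gives a constant sequence of $A$'s or of $C$'s, the \emph{flat continuation}. There are two ways to join a sequence of $A$'s to a sequence of $C$'s, in either order.
\begin{itemize}
\item A \emph{turn} uses a through position, as the middle of $A\to B\to C$ or of $C\to D\to A$.
\item A \emph{flip} uses five consecutive switches and any item $xy$ that is an edge of type $1$. Install it on one of the two edges at the middle switch. The state is $s(x)$ on the side of $x$, and $t(y)\ne s(x)$ on the side of $y$. The two edges have opposite directions, so we can choose which side continues with $A$ and which with $C$.
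\end{itemize}
To \emph{patch} an interval is to keep its two end labels and to relabel its interior using flat continuations, turns and at most one installed item. By (E), a patch can be embedded greedily, outwards from its item if it has one, using good vertices and main colors. All patches will belong to the set $U$ of Lemma~\ref{complete}.

\medskip{\bf Step 1. Find a nearly exact labeling.}
Suppose first that $q=\Omega(n)$ or $\sigma=o(n)$. Cut $O$ into intervals of length $\Theta(\sqrt n)$. Independently give each a standard labeling whose first label is $X$ with probability $|X|/n$. If $q=o(n)$, its type is $0$. If $q=\Omega(n)$, its type is $1$ with probability $(q-\xi)/n$, where $\xi=o(n)$ is chosen in Step~2.

Now let $q=o(n)$ and $\sigma=\Omega(n)$. Call a maximal anti-directed interval \emph{long} if it has length at least $\sqrt n$. Cut at the through positions bounding the long intervals. Cut the rest of $O$, at through positions only, into $O(\sqrt n)$ intervals of length $O(\sqrt n)$, and label these randomly with type $0$ as above.

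Assign states alternately to the long intervals other than the longest, in order of decreasing length. Then cut the longest into two parts with different states, so that the two states have the same total length up to $O(1)$. If $\theta=0$, simply cut $O$ into two halves with different states. Each state has two standard labelings of type $0$: the sources are labeled $A$ or $D$ in state $1$, and $B$ or $C$ in state $0$. Cut each part once more and use both labelings, on lengths proportional to the sizes of these two classes.

By Hoeffding's inequality, in all cases we may assume the following.
\begin{enumerate}
\item[(a)] Each class $X$ is used $|X|+o(n)$ times, with an error bound independent of $\xi$.
\item[(b)] The intervals of type $0$ use each label $\Omega(n)$ times. They contain $\Omega(n)$ through positions if $\theta=\Omega(n)$, and $\Omega(n)$ sources and $\Omega(n)$ sinks with each label if $\sigma=\Omega(n)$.
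\item[(c)] If $q=\Omega(n)$, the intervals of type $1$ have total length $q-\xi+O(n^{4/5})$.
\end{enumerate}

Mark all positions within distance $10$ of a cut, and patch each maximal marked interval. If the flat continuations from its two ends differ, use a turn where possible and otherwise reserve a flip. When $\sigma=o(n)$, we also mark all positions within distance $10$ of a switch. Then every patch begins and ends with ten through positions, so we can use turns only, and arrange that every switch of $O$ is labeled $A$. Properties (a) and (b) persist outside the patches.

Let $z$ be the number of edges of type $1$ outside the patches, and let $f=O(\sqrt n)$ be the number of reserved flips. If $q=o(n)$, then $z=0$, and a flip is needed only where the state changes inside a long interval. So $f\le1$ in that case, except that $f=2$ if $\theta=0$. If $q=\Omega(n)$, then $q-z=\xi+o(n)$, with an error bound independent of $\xi$.

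\medskip{\bf Step 2. Install the items.}
Choose $\xi=o(n)$ of larger order than the error bounds above, $|\Delta|$, $\sqrt n$ and the number of atypical colors. Select the atypical colors of type $0$, and $q-z$ colors of type $1$, including all atypical ones and any that appears on $F$. We choose $F$ as follows.

If $\sigma=\Omega(n)$, let $|F|\in\{0,1,2\}$ be least such that $q-z+|F|-f$ is even and nonnegative. The value $2$ occurs only if $\theta=0$. So Lemma~\ref{irregular}(ii) provides disjoint edges of main colors for $F$.

If $\sigma=o(n)$, take $F$ from Lemma~\ref{balance}, which we apply before Step~1. All switches are labeled $A$, so $\sum_pr(p)=0$. By \eqref{identity} and (a), the $z$ standard edges of type $1$ have total charge $o(\xi)$. Hence we can choose the charges in the selected colors so that these $z$ edges and the items have total charge exactly $\Delta$. Indeed, for $q=o(n)$ this is Lemma~\ref{balance} itself. For $q=\Omega(n)$ there are $(1+o(1))\xi$ signs to choose, and that lemma shows that the parity is right.

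Use $f$ items of type $1$ for the reserved flips. The other $o(n)$ items go into new, mutually separated patches inside the standard intervals of type $0$.

If $\theta=\Omega(n)$, then (b) gives $\Omega(n)$ disjoint intervals of bounded length, each containing $20$ through positions. Install each item at the tenth through position of one of them, and use a turn on each side where necessary.

If $\theta=o(n)$, then (b) gives $\Omega(n)$ disjoint anti-directed intervals of length $100$ in each state. Install a bad vertex $v$ at a source in state $s(v)$, and an edge of type $0$ in its own state. An even number of items of type $1$ remain. Install them in pairs, as two flips in separate patches, with a short standard interval of type $0$ and of the other state between them.

Now $z$ edges of type $1$ lie outside the patches, and $z$ colors of type $1$ are unused. Embed the patches. All conditions of Lemma~\ref{complete} hold, except that the number of labels of each class may be wrong by $o(n)$.

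\medskip{\bf Step 3. Make the labeling exact.}
We make $o(n)$ mutually separated changes in the standard intervals of type $0$, keeping all their edges of type $0$.

Suppose that $\sigma=\Omega(n)$. At a source we may exchange the labels $A,D$ or the labels $B,C$, and at a sink we may exchange $A,B$ or $C,D$. We then embed this switch and its two neighbors at good vertices, with main colors. This is possible since each pair of type $0$ contains $\Omega(n^3)$ colored edges of main colors. By (b), each exchange is available $\Omega(n)$ times in each direction, so all errors can be corrected.

Suppose that $\sigma=o(n)$. The switches are still labeled $A$ and the total charge is $\Delta$, so by \eqref{identity} the errors for $B$ and $D$ are equal. Writing changes in the numbers of labels as formal sums, it is enough to realize $\pm(C-A)$ and $\pm(B+D-2A)$. The standard intervals are directed, and we read them along their edges.

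In (Di) the following replacements use only full pairs, and by (b) each is available $\Omega(n)$ times:
\[
\begin{array}{lll}
AAAA\mapsto ABDA,&DBDB\mapsto DAAB,&AAAAA\mapsto ABCDA,\\
CCCC\mapsto CDBC,&BDBD\mapsto BCCD,&CCCCC\mapsto CDABC.
\end{array}
\]
The first two in the top row give $\pm(B+D-2A)$. The last two in a row together give $C-A$ or $A-C$.

In (Or), take an interval labeled $(DABC)^{25}$. Omitting one $A$ and doubling one $C$ gives $C-A$. Omitting three $A$'s and one $C$, and inserting one more block $DABC$, gives $B+D-2A$. The opposite operations give the opposite changes. We keep the omissions and doublings apart from each other and from the ends. Each then creates one isolated edge labeled $DB$, $BD$, $AA$ or $CC$, which we embed at good vertices with a main color.

The labeling is now exact, and Lemma~\ref{complete} completes the proof.\qed

\section{Proof of Theorem~\ref{twolarge}}
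Here (Di) holds, so all pairs of large classes are full. Call the vertices of the two small classes \emph{twisted}, and let $w=o(n)$ be their number. The two large classes differ both in $s$ and in $t$. Hence an item determines the labels next to it, and we may label first and install afterwards. In any color, all $u\in A$ and $v\in C$ satisfy
\begin{equation}\label{AC}
d^+(u,\ov T)+d^-(v,S)\ge(\delta-|T|+1)+(\delta-|\ov S|+1)\ge\Delta+2.
\end{equation}

\subsection{Both types of color are frequent}
Let $q=\Omega(n)$. We put all twisted vertices at through positions if $\theta\ge n/2$, and all of them at switches otherwise. Modulo $2$, the number of edges of type $1$ is the sum of $s+t$ over the through positions. The two large classes have the same value of $s+t$ modulo $2$, and so do the two small ones. So this parity is now determined.

If it is the parity of $q$, let $F=\emptyset$. Otherwise let $F$ consist of the edge from Lemma~\ref{irregular}(iii), which has at most one twisted end. Lemma~\ref{complete} requires a total of $q$ edges of type $1$ in the first case. In the second it requires $q+1$ or $q-1$, according as the color on $F$ has type $0$ or $1$. So the required number has the correct parity.

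Install all items in an interval of $o(n)$ positions, placing the twisted vertices as agreed. Label the rest of this interval arbitrarily with large classes. On the remaining path we must use each large class a prescribed number $n/2+o(n)$ of times, and change label a prescribed number $k$ of times. Both $k$ and $n-k$ are $\Omega(n)$, and by the above the parity of $k$ agrees with the two end labels. So we can divide the labels into $k+1$ alternating nonempty runs, and Lemma~\ref{complete} applies.

\medskip
From now on $q=o(n)$, so every color of type $1$ is selected. It is enough to place the items and give large labels to all other positions, so that the labeling is exact and all edges outside the items have type $0$.

\subsection{The classes $A$ and $C$ are large}
We divide $O$ into two intervals $P,Q$ of length $n/2+o(n)$. Apart from local changes at items, $P$ is labeled $A$ and $Q$ is labeled $C$. Untwisted bad vertices not on $F$, and regular edges of type $0$, go into the interval of their class. Colors of type $1$ are used in pairs inside $P$, at the two ends of ten positions labeled $C$. If $q$ is odd, one \emph{spare} color remains. It can form a boundary between $P$ and $Q$ at any edge of $O$. We must place the twisted vertices, form the two boundaries, and choose the length of $P$ so that $A$ is used $|A|$ times. The labeling is then exact.

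\medskip{\bf Case 1. $\sigma=o(n)$.}
Make the changes of Lemma~\ref{balance} and take the matching $M$. A \emph{unit} is a component of $F$ or a twisted vertex not on $F$. The \emph{jump} of a unit with first vertex $x$ and last vertex $y$ is $s(y)-t(x)$. The jumps sum to $\Delta$ minus the charge of $F$. In a directed interval, a unit of jump $-1$ leads from $A$ to $C$, and one of jump $1$ leads from $C$ to $A$. So a unit of jump $0$ fits inside $P$ or $Q$, and two units with opposite jumps fit together inside $P$.

We claim that there are three choices of $F$, differing in $O(1)$ edges, for which the jumps sum to $-2$, $-1$ and $0$, with some nonzero jump in the last case.

If $\Delta\ge1$, take nested subsets of $M$ of sizes $\Delta+2$, $\Delta+1$ and $\Delta$. A vertex of $B$ is not on $M$, so it is a unit of jump $-1$. If $B=\emptyset$, then $|D|=\Delta$, and we choose the edges to avoid $D$.

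Let $\Delta=0$, and let $E_1,E_2$ be the sets of edges of charge $1$ in two main colors. By \eqref{AC} both have size $\Omega(n)$. One edge gives the sum $-1$. For $-2$, use Observation~\ref{two}, unless each $E_i$ is covered by a vertex $z_i$. In that case \eqref{AC} gives $uz_i,z_iv\in E_i$ for all $u\in A$ and $v\in C$ outside $\{z_1,z_2\}$, and we take $F=\{uz_1,z_2v\}$. For the sum $0$, take $F=\emptyset$ if $w>0$. If $w=0$, no vertex is both a head and a tail in $E_2$, so no vertex covers $E_2$. By symmetry the first color has $\Omega(n)$ edges of charge $-1$, and Observation~\ref{two} gives disjoint edges labeled $CA$ and $AC$. This proves the claim.

Up to $O(1)$, the required length of $P$ is the same for the three choices. For almost all intervals of that length, the distance from both ends to the nearest switch tends to infinity. For at most $n/2$ of them both boundary edges point inwards, since these edges then have opposite directions around $O$. So we can choose $P$ with both ends far from all switches, and with a boundary edge that points outwards. Put a unit of jump $-1$ there.

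If $q$ is odd, use the sum $-1$ and put the spare color at the other boundary. If $q$ is even and the other boundary points outwards, use the sum $-2$ and a second unit of jump $-1$. If it points inwards, use the sum $0$ and a unit of jump $1$. In each case the remaining jumps sum to $0$, so all units can be placed. Moving the second boundary by $O(1)$ makes the labeling exact.

\medskip{\bf Case 2. $\sigma=\Omega(n)$.}
Here we do not use Lemma~\ref{balance}. Instead, as long as one permitted change makes a twisted vertex untwisted, make that change. Afterwards each twisted vertex lies on at most $3\kappa n^2$ irregular colored edges of main colors. Complement if necessary, so that $\Delta\ge0$.

Start $P$ at a source that has $\Omega(n)$ switches within distance $n/4$ on each side. The first boundary edge then points out of $P$, and both $P$ and $Q$ contain $\Omega(n)$ sources and sinks. A twisted vertex can go into either interval. Indeed, $D$ fits at a source of $P$ or a sink of $Q$, and $B$ at a sink of $P$ or a source of $Q$. There is an $m=n/2+o(n)$ such that the labeling is exact whenever, for some $k$, $P$ has $m+k$ positions and holds $k$ twisted vertices. A twisted vertex used as a turn $A\to B\to C$ or $C\to D\to A$ belongs to neither interval.

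Suppose that $w\ge100(\Delta+1)$. Then $|B|,|D|\ge49$. Take two disjoint irregular edges from Lemma~\ref{irregular}(ii), and begin with $|P|=m+\lfloor w/2\rfloor$. Use the spare color at one boundary if there is one. Move each other boundary by at most five positions, and form it by a turn at a through position, or else by one of the irregular edges as a flip between switches. The irregular edges used make up $F$. This places at most six twisted vertices, and now $|P|-m$ is within $12$ of $w/2$. Distribute the other twisted vertices so that the labeling is exact.

Suppose that $w<100(\Delta+1)$. There are $n-o(n)$ main colors, so two of them have at most $4\kappa wn$ irregular edges at twisted vertices. In each of these two colors, all but $n/100$ untwisted vertices lie on at most $(\Delta+1)/10$ such edges. For the remaining $u\in A$ and $v\in C$, \eqref{AC} gives
\[
d^+(u,C)+d^-(v,A)\ge2.
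\]
A third vertex contributes at most $1$ to this sum. So Observation~\ref{two} gives two disjoint $AC$-edges of different colors. If $\Delta=0$, then by symmetry it also gives such a pair consisting of an $AC$-edge and a $CA$-edge.

Put an $AC$-edge at the first boundary, and let $P$ have $m$ positions. At the second boundary use the spare color if there is one. Otherwise use an $AC$-edge if this boundary points outwards, and a $CA$-edge if it points inwards and $\Delta=0$.

It remains to consider an inward edge when $\Delta\ge1$, so that $D\ne\emptyset$. Let $p$ be its tail. If $p$ is a through position, put a vertex of $D$ there as a turn. If $p$ is a source, add it to $P$. The new boundary edge points outwards and takes an $AC$-edge, and we put one twisted vertex into $P$. In every case all other twisted vertices go into $Q$, and the labeling is exact.

\subsection{The classes $B$ and $D$ are large}
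Make the changes of Lemma~\ref{balance} and take the matching $M$. A color of type $1$ now supplies a $DD$-edge of charge $1$ or a $BB$-edge of charge $-1$. We label $O$ in one tour, alternating $B$ and $D$ and placing items on the way. Between items, the state changes exactly at the through positions. We have the following freedom.
\begin{itemize}
\item The tour may start with any item, at any place.
\item An untwisted bad vertex, a $BB$- or $DD$-edge, or a regular edge of a selected color can be placed anywhere, after a delay of at most one position.
\item With the same delay, any item can be placed in a directed interval, and any edge of type $1$ in an anti-directed interval.
\item A twisted vertex can be placed at one of any two successive through positions: $A$ needs state $1$ on arrival, and $C$ needs state $0$.
\item After the tour, a vertex of $A$ can replace the label of any switch in state $1$, and a vertex of $C$ that of any switch in state $0$. No other label changes.
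\end{itemize}
Write $r(v)$ for the value of $r$ at the position of a twisted vertex $v$. It is enough to place all items so that their total charge $x$ satisfies
\begin{equation}\label{target}
x=\Delta+\sum_{v\text{ twisted}}r(v).
\end{equation}
To see this, let $\Delta'$ be the number of labels $D$ minus the number of labels $B$. These labels occupy $|B|+|D|$ positions, so $\Delta'\equiv\Delta\pmod2$. By \eqref{identity} and \eqref{target}, the edge that closes the tour has charge $\Delta'-\Delta$. Being even, this charge is $0$. So that edge has type $0$ and the labeling is exact.

\medskip{\bf Case 1. $w=0$ or $\sigma=o(n)$.}
Take $F$ and the charges from Lemma~\ref{balance}, so that $x=\Delta$. If $\sigma=o(n)$, place all items in directed intervals. If $w=0$, then $F$ consists of $DD$-edges or of at most one edge, with which we start the tour. In both cases \eqref{target} holds. From now on $w\ge1$.

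\medskip{\bf Case 2. $\sigma,\theta=\Omega(n)$.}
If $w\le100\Delta$, take $F$ from Lemma~\ref{balance} avoiding the twisted vertices, so that it consists of $DD$-edges. Put all twisted vertices at through positions.

If $w>100\Delta$, take $F=\emptyset$ and $x\in\{0,-1\}$. One of $A,C$ has at least $\Delta+1$ vertices. We give $\Delta-x$ of them the value $r=-1$, for which we need sinks labeled $B$ in the case of $A$, and sources labeled $B$ in the case of $C$. Choose two disjoint intervals, one with $\Omega(n)$ switches and one with $\Omega(n)$ through positions. Start the tour on the first, with no items, and choose the first label so that at least half of its sinks, or of its sources, are labeled $B$. The other twisted vertices go to through positions in the second interval.

\medskip{\bf Case 3. $\theta=o(n)$.}
Suppose that we have an item of type $1$ whose place is not prescribed. Reserve two well-separated intervals of length $n/4$ along the tour. Moving this item from between them to after them reverses all states on the second interval. So we can make their majority states different. Then there are $\Omega(n)$ sources and sinks in each state, and every twisted vertex not yet placed can be given $r=1$ or $r=-1$ at will.

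Unless we say otherwise, the edges of $F$ go into anti-directed intervals. A twisted end of such an edge then has $r$ equal to the charge of the edge.

\smallskip\emph{Subcase 3.1. $\Delta\ge1$.}
If $w\le100\Delta$, let $F$ consist of $\Delta$ or $\Delta+1$ edges of $M$ that avoid the twisted vertices. Otherwise let it consist of one or two edges of $M$. In each case choose the size so that $q+|F|\equiv\Delta+w\pmod2$, and let the colors of type $1$ have total charge $0$ or $-1$. Then $x-\Delta\equiv w\pmod 2$. In the first case $|x-\Delta|\le1\le w$. In the second, $|x-\Delta|\le\Delta$ and at most four of the $w>100\Delta$ values of $r$ are forced. So we can satisfy \eqref{target}.

\smallskip\emph{Subcase 3.2. $\Delta=0$ and $\delta>n/2$.}
Now $w\equiv n\pmod2$. Let $|F|\in\{0,1,2\}$ be least such that $q+|F|$ is positive and has the parity of $n$. The value $2$ occurs only for even $n$, and then $2\delta-n\ge2$. In any color, all $u\in B$ and $v\in D$ satisfy
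\[
d^+(u,T)+d^-(u,\ov S)\ge2\delta-n,\qquad d^+(v,\ov T)+d^-(v,S)\ge2\delta-n.
\]
So we can take the first edge of $F$ to have charge $-1$ and an end in $B$. A twisted vertex contributes at most $1$ to the second sum, so we can take the second edge to have charge $1$, an end in $D$, and no vertex in common with the first. We use distinct main colors. Choose the other charges so that $x=-1$ for odd $n$ and $x=0$ for even $n$. At most one value $r=-1$ is forced, and, for even $n$ only, at most one value $r=1$. So we can satisfy \eqref{target}.

\smallskip\emph{Subcase 3.3. $\Delta=0$ and $\delta=n/2$.}
Now $n$ and $w$ are even, and by (Di) $O$ has a through position. If $q$ is positive and even, take $F=\emptyset$ and $x=0$. If $q$ is odd, take $F=\emptyset$ and $x=1$, and start the tour with a twisted vertex at a through position. In both cases the remaining values of $r$ can be chosen to satisfy \eqref{target}.

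Let $q=0$. If $A$ or $C$ is empty, take $F=\emptyset$. All twisted vertices need the same state, and we choose the first label so that this is the majority state. Put half of them at sources and half at sinks.

Finally, if $A$ and $C$ are both nonempty, \eqref{AC} gives an edge of charge $1$, in a main color, with a twisted end. Let $F$ consist of this edge, so $x=1$. If some twisted vertex is not on $F$, start the tour with it at a through position. The other $w-1$ values of $r$ can be made to sum to $1$: either one of them is forced to be $1$, or two are and $w\ge4$. Otherwise $w=2$ and $F$ is an $AC$-edge. Start the tour with it, on an edge of $O$ that joins a switch to a through position. One end has $r=1$ and the other has $r=0$, so \eqref{target} holds.

This completes the proof of Theorem~\ref{twolarge}, and with it the proofs of Theorems~\ref{main1} and~\ref{main2}.\qed

\section{Concluding remarks}
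For large $n$, Theorems~\ref{old1} and~\ref{old2} thus hold for collections with the same bounds, apart from the directed cycle in oriented graphs of order $4$ modulo $8$. We have made no attempt to estimate how large $n$ must be.

Theorems~\ref{main1} and~\ref{main2} leave the order of the colors free. Oriented graphs with $\delta^0\ge(3/8+\gamma)n$ are robust outexpanders \cite{KO}, so under this stronger condition Theorem~\ref{main3} allows the order to be prescribed. For undirected graphs, prescribing the order is known to raise the exact threshold \cite{BMPS}.

\begin{question}
What is the least $d=d(n)$ such that any oriented graphs $G_1,\dots,G_n$ on the same $n$ vertices, each with $\delta^0\ge d$, have a directed Hamilton cycle whose $i$th edge lies in $G_i$ for every $i$? Is it $3n/8+O(1)$?
\end{question}

\end{document}
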